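\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bD}{\mathbf{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nr}[1]{\|#1\|}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Chord diagrams with linearly many crossings]{Analytic combinatorics of chord diagrams\\ with linearly many crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain the asymptotic number of chord diagrams (simple graphs on $n$ points in convex position) with $k$ crossings, uniformly for all $k=O(n)$. Such an estimate was known only for fixed~$k$. The main step is to show that a weight $q$ per crossing never causes a phase transition: for every $q<1$, the generating function has a square-root singularity whose position is analytic in~$q$. The proof uses no exact formula. We also show that a uniform diagram with $O(n)$ crossings has components of size $O(\log n)$ and converges to the Brownian triangulation.
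\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chord diagrams with many crossings}

A \emph{chord diagram} is a simple graph $G$ on $[n]=\{1,\dots,n\}$, drawn with its vertices in order on a circle and its edges as straight \emph{chords}. Two chords $\{a,b\}$ and $\{c,d\}$ \emph{cross} if $a<c<b<d$. We write $n(G)$, $m(G)$ and $k(G)$ for the numbers of vertices, chords and crossings. Throughout the paper we fix a weight $y>0$ per chord and set
\[
d_{n,k}=\sum_{n(G)=n,\ k(G)=k} y^{m(G)},\qquad \bD(x,z)=\sum_{n,k\ge0}d_{n,k}\,x^nz^k .
\]
For $y=1$, $d_{n,k}$ is the number of diagrams with $n$ vertices and $k$ crossings.

Crossing-free diagrams were analyzed by P.~Flajolet and M.~Noy~\cite{FN99}. V.~Pilaud and J.~Ru\'e~\cite{PR14} treated any fixed number $k$ of crossings. They expressed $[z^k]\bD$ rationally in terms of $\bD(x,0)$, and deduced that $d_{n,k}$ has order $n^{k-3/2}(6+4\sqrt2)^n$ when $y=1$. Their method confines the crossings to one of finitely many cores, so it requires $k$ to be bounded. To our knowledge, no asymptotic formula for $d_{n,k}$ was known when $k\to\infty$.

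Much more is known for perfect matchings, thanks to the formula of J.~Touchard and J.~Riordan~\cite{Tou52,Rio75}. It gives the Gaussian law of the number of crossings~\cite{FN00}, and asymptotic estimates for up to order $n\log n$ crossings~\cite{AP17}. This solvability comes from the $q$-Hermite polynomials~\cite{ISV87}, and no analogue is known for simple graphs.

This paper covers every finite density $k/n$. In this range, the crossings occur all over the diagram and change the exponential growth rate.

\subsection{Singularities of the generating function}

The \emph{components} of a diagram are those of its drawing, so that two chords which cross or share a vertex lie in the same component. Let $\bC(x,z)$ be the generating function of the diagrams with exactly one component. Each vertex of the component of~$1$ is followed by an arbitrary diagram, and therefore
\begin{equation}\label{eq:comp}
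\bD(x,z)=1+\bC\big(x\,\bD(x,z),z\big).
\end{equation}
For $0\le q<1$, let $\rho(q)$ be the radius of convergence of $\bD(\cdot,q)$ and let $\tau(q)=\rho(q)\,\bD(\rho(q),q)$. Our main result says that the composition~\eqref{eq:comp} never reaches a singularity of~$\bC$.

\begin{theorem}\label{thm:main}
For all $y>0$ and $0\le q<1$, the series $\bC(x,z)$ converges at some point with $x>\tau(q)$ and $z>q$. Consequently, $\bD(\cdot,q)$ has a unique dominant singularity, of square-root type, and
\[
\sum_{k}d_{n,k}\,q^k=\Lambda(q)\,n^{-3/2}\rho(q)^{-n}\big(1+O(1/n)\big),
\]
where $\rho$ and $\Lambda$ are positive analytic functions on $[0,1)$.
\end{theorem}

The range is optimal, since $\bD(\cdot,1)$ has radius of convergence zero. The difficulty lies in the values of $q$ close to~$1$. The diagram is then locally very dense, and one could expect a giant component to appear, as it does in similar compositions for planar maps~\cite{BFSS01}. The margin is also very small. Already for $y=1$ and $q=0$, we have $\tau\simeq0.096194$, while $\bC$ has radius of convergence $\sqrt3/18\simeq0.096225$. For this reason we never estimate $\rho(q)$. We work at the unknown point $x=\rho(q)$ and compare weights of partial diagrams with one another.

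\subsection{Asymptotic analysis and random diagrams}

Let $\alpha(q)=-q\rho'(q)/\rho(q)$. We will see that $\alpha$ is an increasing bijection from $[0,1)$ to $[0,\infty)$, with positive derivative.

\begin{theorem}\label{thm:count}
Fix $A>0$. As $n\to\infty$, uniformly for $0\le k\le An$,
\[
d_{n,k}=\frac{k^ke^{-k}}{k!}\,\sqrt{\frac{\alpha(q)}{q\,\alpha'(q)}}\;\Lambda(q)\,n^{-3/2}\,\rho(q)^{-n}\,q^{-k}\,\big(1+o(1)\big),
\qquad\text{where }\alpha(q)=\frac kn .
\]
For $k=0$, the square root and $0^0$ are read as~$1$.
\end{theorem}

The two ends of this range read as follows.
\begin{enumerate}[(i)]
\item For fixed $k$, we get $d_{n,k}\sim\Lambda(0)\,\alpha'(0)^k\,n^{k-3/2}\rho(0)^{-n}/k!$, which is the regime of~\cite{PR14}.
\item If $k/n$ stays in a compact subset of $(0,\infty)$, then $d_{n,k}\sim c(k/n)\,n^{-2}\,\gamma(k/n)^n$ for two positive analytic functions $c$ and $\gamma$ on $(0,\infty)$.
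\end{enumerate}

We also describe the typical diagram. Let $\mathbf e$ be a normalized Brownian excursion. The \emph{Brownian triangulation} of D.~Aldous~\cite{Ald94} is the union of the segments $[e^{2\pi is},e^{2\pi it}]$ over all $0\le s\le t\le 1$ such that $\mathbf e(s)=\mathbf e(t)=\min_{[s,t]}\mathbf e$. N.~Curien and I.~Kortchemski~\cite{CK14} showed that it is the limit of several families of crossing-free configurations. This limit survives any linear number of crossings.

\begin{theorem}\label{thm:shape}
Let $k_n\le An$, and let $G_n$ be a random diagram with $n$ vertices and $k_n$ crossings, chosen with probability proportional to $y^{m(G_n)}$. With probability tending to~$1$, all components of $G_n$ have $O(\log n)$ vertices. If vertex $j$ is placed at $e^{2\pi ij/n}$, then the union of the unit circle and the chords of $G_n$ converges in distribution to the Brownian triangulation, for the Hausdorff distance.
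\end{theorem}

\subsection{Overview}

Section~\ref{sec:half} introduces half-diagrams, in which some chords have only one endpoint. Section~\ref{sec:thick} shows that such a chord rarely crosses many others. The key observation is that, where many chords are crossed, a vertex hardly ever sends out more than one. The boundary data then reduce to a single integer, and Fekete's lemma turns an easy supermultiplicative inequality into an approximate equality. Section~\ref{sec:subcritical} explores a component as a branching process and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:count} and~\ref{thm:shape} are derived in Section~\ref{sec:asymptotic}, and Section~\ref{sec:limits} lists what remains open.

The plan of the proof is inspired by the work of S.~Gou\"ezel and S.~Lalley on random walks on hyperbolic groups~\cite{GL13,Gou14}. Proposition~\ref{prop:mult} plays the role of their Ancona inequalities at the spectral radius, and Lemma~\ref{lem:two} adapts the bound on sums over spheres of~\cite{Gou14}. Lemma~\ref{lem:three} is a substitute for the Haagerup-type inequality of M.~Bo\.zejko for $q$-Gaussian variables~\cite{Boz99}. Proposition~\ref{prop:tail} replaces the compactness hypothesis in the theory of infinite systems of equations~\cite{DGM12}. None of these results is used in the proofs.

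\section{Components and half-diagrams}\label{sec:half}

\subsection{The critical point}

We first check that $\rho(q)$ and $\tau(q)$ are positive and finite.

\begin{lemma}\label{lem:crude}
For $0\le t<1$, the sum of $t^{k(G)}$ over the diagrams with $n\ge1$ vertices and $m$ chords is at most $\binom{2n+2m-1}{2m}(1-t)^{-m}$.
\end{lemma}

\begin{proof}
Fix the numbers of chords going left and going right from each vertex. There are at most $\binom{2n+2m-1}{2m}$ choices. Separate the chords at each vertex without creating crossings. This gives a perfect matching with $k(G)$ crossings and prescribed left and right endpoints, and this matching determines~$G$. Scan it from left to right. Closing the $i$th most recently opened chord creates $i-1$ crossings, so each right endpoint contributes a factor at most $1+t+t^2+\cdots$.
\end{proof}

From now until the end of Section~\ref{subsec:branching}, we fix $q\in[0,1)$ and write
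\[
\rho=\rho(q),\qquad \Delta=\bD(\rho,q),\qquad \tau=\rho\Delta,\qquad \omega(G)=\rho^{n(G)}y^{m(G)}q^{k(G)} .
\]
All constants may depend on $y$ and~$q$.

\begin{lemma}\label{lem:crit}
We have $0<\rho\le1$, $\Delta<\infty$ and $\partial_x\bC(\tau,q)\le1/\rho$.
\end{lemma}

\begin{proof}
By the Crossing Lemma~\cite{AZ}, $k\ge m^3/(64n^2)$ when $m\ge4n$. By Lemma~\ref{lem:crude} with $t=\sqrt q$, the sum of $y^mq^k$ over the diagrams with $n$ vertices and $m\ge Rn$ chords, where $R\ge4$, is thus at most
\[
4^n\sum_{m\ge Rn}\Big(\frac{4y\,q^{R^2/128}}{1-\sqrt q}\Big)^m .
\]
This is $O(4^n)$ for a large constant~$R$. The diagrams with fewer chords contribute $e^{O(n)}$, again by Lemma~\ref{lem:crude}. Hence $\rho>0$, and clearly $\rho\le1$.

For $x<\rho$, Equation~\eqref{eq:comp} gives $\bD\ge yx^2\bD^2$, so $\Delta<\infty$. Differentiating it gives $\partial_x\bD\ge x\,\partial_x\bC(x\bD,q)\,\partial_x\bD$, and we let $x$ increase to~$\rho$.
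\end{proof}

\subsection{Half-diagrams}

A \emph{word} is a finite, possibly empty, sequence $w=(a_1,\dots,a_r)$ of positive integers. We set $r(w)=r$ and $\nr w=a_1+\dots+a_r$, and we write $1^r$ for $(1,\dots,1)$. A chord $\{a,b\}$ \emph{covers} the vertex $v$ if $a<v<b$, and it covers the \emph{gap} $g\in\{0,\dots,n\}$ if $a\le g<b$. The \emph{thickness} $N(v)$ or $N(g)$ is the number of chords covering $v$ or~$g$.

\begin{definition}
A \emph{half-diagram} $S$ of \emph{type} $w=(a_1,\dots,a_r)$ is a diagram $G$ with $r$ distinguished vertices $p_1<\dots<p_r$, called \emph{ports}, where $p_t$ carries $a_t$ \emph{legs}. Its weight is
\[
\omega(S)=\omega(G)\prod_{t}q^{a_tN(p_t)} .
\]
We let $H(w)$ be the total weight of the half-diagrams of type $w$, and $K(w)=H(w)/\Delta$. We denote by $\PP_w$ and $\E_w$ the probability $\omega(S)/H(w)$ on this set and its expectation.
\end{definition}

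We draw the legs as chords to an additional last vertex~$\infty$. A vertex of $S$ is \emph{open} if it lies in the component of~$\infty$, and $\sigma(S)$ denotes the number of open vertices. A half-diagram is obtained from its open part by inserting an arbitrary diagram in each of its $\sigma(S)+1$ gaps. Thus $K(w)$ counts the half-diagrams of type $w$ whose vertices are all open, with weight $\tau$ instead of $\rho$ per vertex. Regarding the last vertex of a connected diagram as~$\infty$, we get for all real~$s$
\begin{equation}\label{eq:CK}
\bC(\tau e^s,q)=\tau e^s\sum_{r\ge0}y^rK(1^r)\,\E_{1^r}\big[e^{s\sigma}\big].
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item For every word $w$, both $K(w)$ and $\bar\sigma(w)=\E_w[\sigma]$ are finite.
\item We have $K(w)K(w')\le K(ww')$, and $\tau\le K((a))\le K((1))$ for every letter~$a$.
\item The limit $\mu=\lim K(1^r)^{1/r}$ exists and is finite, $\mu\ge\tau$, and $K(1^r)\le\mu^r$ for all~$r$.
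\end{enumerate}
\end{lemma}

\begin{proof}
Reducing all letters to $1$ preserves $\sigma$ and does not decrease~$\omega$. So (i) follows from~\eqref{eq:CK} and Lemma~\ref{lem:crit}, and $K((a))\le K((1))$. A single vertex gives $K((a))\ge\tau$.

Concatenate two half-diagrams of non-empty types $w$ and $w'$ whose vertices are all open. The junction is the only uncovered gap between the ports number $r(w)$ and $r(w)+1$, since the vertices between two such gaps would not be open. Concatenation is therefore injective, which proves (ii). Finally, $y^rK(1^r)$ is bounded by~\eqref{eq:CK}, and (iii) is Fekete's lemma.
\end{proof}

\subsection{Restricting and cutting}

Let $I$ be an interval of vertices of a half-diagram~$S$. The \emph{restriction} $S|I$ has vertex set $I$ and keeps the chords inside~$I$. It has one leg at $v\in I$ for each leg of $S$ at $v$ and for each chord from $v$ to a vertex outside~$I$. We use two divisions into intervals:
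\begin{enumerate}[(a)]
\item a pair $(S,g)$, where $g$ is a gap, is divided into the two intervals on either side of~$g$;
\item a half-diagram with $r\ge1$ ports is divided into the $r+1$ intervals, possibly empty, that remain when the ports are removed.
\end{enumerate}
In both cases, erase the chords lying inside one interval, and then the vertices of the intervals that carry neither a chord nor a leg. What is left, together with its division, is the \emph{pattern}. It determines the types of the restrictions.

\begin{lemma}\label{lem:markov}
Given the pattern, the restrictions can be chosen freely among the half-diagrams of the prescribed types, and $\omega(S)$ is the product of their weights times a factor depending only on the pattern.
\end{lemma}

\begin{proof}
A chord inside $I$ crosses a leg or a chord not inside $I$ exactly when it covers an endpoint of the latter.These crossings are counted in $\omega(S|I)$. Every other crossing lies inside one interval or is visible in the pattern. No substitution creates a double chord.
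\end{proof}

At ports of bounded thickness, we can separate a half-diagram completely at a bounded cost.

\begin{lemma}\label{lem:cut}
Let $q>0$ and $L\ge0$. There is a constant $\kappa\ge1$ with the following property. Write a word as $w=u_0a_1u_1\cdots a_ju_j$, with words $u_i$ and selected letters~$a_i$. To each half-diagram $S$ of type $w$ whose $j$ selected ports have thickness at most $L$, we can associate half-diagrams $S_0,\dots,S_j$ of types $u_0,\dots,u_j$ so that
\begin{enumerate}[(i)]
\item each tuple $(S_0,\dots,S_j)$ is obtained at most $\kappa^j$ times,
\item the underlying diagrams satisfy $\omega(G)\le\kappa^j\prod_i\omega(G_i)$,
\item each port of $S_i$ is at most as thick as it was in~$S$.
\end{enumerate}
In particular, the total weight of these half-diagrams $S$ is at most $\kappa^{2j}\prod_iH(u_i)$.
\end{lemma}

\begin{proof}
Let $c_1<\dots<c_j$ be the selected ports, with $c_0=-\infty$ and $c_{j+1}=+\infty$. Remove their legs. The piece $S_i$ contains the vertices of $[c_i,c_{i+1}]$ and the chords between them. For each chord $\{a,b\}$ with $a<c_i<b\le c_{i+1}$, we add to $S_i$ a new vertex at the far left and join it to~$b$. We do the same on the right when $c_i\le a<c_{i+1}<b$. The new vertices are ordered by any fixed rule. Chords covering both $c_i$ and $c_{i+1}$ do not appear in~$S_i$. Property (iii) is clear.

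The pieces have at most $(2L+1)j$ more vertices and $Lj$ more chords than~$S$, and no fewer. A crossing of $S_i$ involving a chord with both endpoints in $[c_i,c_{i+1}]$ is a crossing of $S$, and appears in no other piece. Each piece has at most $4L^2$ other crossings. This proves~(ii).

To recover $S$, it suffices to know the numbers of new vertices and, for each $i\ge1$, which of the at most $L$ chords covering $c_i$ is continued by each new vertex on the left of~$S_i$. This proves~(i).
\end{proof}

\section{Thickness of half-diagrams}\label{sec:thick}

We assume $q>0$ in Sections~\ref{subsec:mult} and~\ref{subsec:gaps}.

\subsection{Almost multiplicativity}\label{subsec:mult}

The inequality of Lemma~\ref{lem:basic}\,(ii) can be reversed, with an arbitrarily small exponential loss.

\begin{proposition}\label{prop:mult}
For every $\delta>0$ there is a constant $B$ such that, for every factorization $w=w_1\cdots w_p$ of a word,
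\[
K(w)\le B^p\,e^{\delta\nr w}\prod_{i=1}^pK(w_i).
\]
\end{proposition}

\begin{proof}
We may assume $\delta\le1$, and it suffices to obtain the bound with $2\delta$. By Lemma~\ref{lem:basic}\,(iii), there is $c\in(0,1]$ with $K(1^r)\ge c\,(\mu e^{-\delta})^r$ for all $r\ge0$. Let $\ex(u)=\nr u-r(u)$. A word $u$ has at most $\ex(u)$ letters larger than~$1$. Splitting it at these letters and using Lemma~\ref{lem:basic}\,(ii), we get
\[
K(u)\ge c\,(c\tau/\mu)^{\ex(u)}(\mu e^{-\delta})^{r(u)} .
\]
Choose $L$ with $q^L\le c\tau/\mu$. Then for every word~$u$,
\begin{equation}\label{eq:key}
q^{L\ex(u)}\mu^{r(u)}\le c^{-1}e^{\delta r(u)}K(u).
\end{equation}
Note that the left-hand side is multiplicative in~$u$.

Let $S$ have type $w$, and call a port \emph{thin} if its thickness is at most~$L$. For each of the $p-1$ junctions of the factorization, select the last thin port before it and the first thin port after it, when they exist. Let $J$ be the set of selected positions, so that $|J|\le2p$. We bound the total weight of the half-diagrams with a given~$J$.

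The selected letters cut $w$ into factors. A factor either lies within a single $w_i$, or has letters on both sides of a junction. In the second case we call it \emph{straddling}, and by construction none of its ports is thin. Reducing the letters of a straddling factor $u$ to $1$ therefore multiplies $\omega(S)$ by at least $q^{-L\ex(u)}$. After this reduction, Lemmas~\ref{lem:cut} and~\ref{lem:basic}\,(iii) bound the total weight by
\[
\kappa^{2|J|}\Delta^{|J|+1}\prod_{u\text{ not straddling}}K(u)\prod_{u\text{ straddling}}q^{L\ex(u)}\mu^{r(u)} .
\]
Split the straddling factors at the junctions, and apply~\eqref{eq:key} to each of the at most $3p$ parts. Multiply by $K((a))/\tau\ge1$ for each selected letter~$a$. The words that now appear form a factorization of each $w_i$. By Lemma~\ref{lem:basic}\,(ii), the total weight is at most $B_1^pe^{\delta r(w)}\prod_iK(w_i)$ for a constant~$B_1$. Finally, the number of sets $J$ is at most $\sum_{j\le2p}\binom{r(w)}j\le\delta^{-2p}(1+\delta)^{r(w)}$.
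\end{proof}

We will apply this to words carrying two kinds of legs. A \emph{shuffle} of the words $w$ and $u$ is a sequence $\pi$ of pairs $(a_i,b_i)\neq(0,0)$ of non-negative integers, whose non-zero $a_i$ spell $w$ and whose non-zero $b_i$ spell~$u$. Let $\bar\pi$ be the word with letters $a_i+b_i$, and set
\[
\inv(\pi)=\sum_{i<j}b_ia_j,\qquad \Sh(w,u)=\sum_\pi q^{\inv(\pi)}H(\bar\pi).
\]

\begin{lemma}\label{lem:shuffle}
For every $\delta>0$ there is a constant $B$ such that $\Sh(w,u)\le B\,e^{\delta(\nr w+\nr u)}K(w)H(u)$ for all words $w$ and~$u$.
\end{lemma}

\begin{proof}
Let $\ell=\nr w+\nr u\ge1$. Divide $\pi$ into \emph{runs}: maximal factors with all $b_i=0$, maximal factors with all $a_i=0$, and single pairs with $a_ib_i\ne0$. Suppose that there are $p$ runs. We apply Proposition~\ref{prop:mult} to them, then $K((a+b))\le\mu\le\mu\tau^{-2}K((a))K((b))$ to the runs of the third kind, and then Lemma~\ref{lem:basic}\,(ii). This gives
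\[
H(\bar\pi)\le B_1^p\,e^{\delta\ell/2}K(w)H(u)
\]
for a constant~$B_1$. Any two consecutive runs contain a non-zero $a_i$ and a non-zero $b_i$, so $\inv(\pi)\ge\lfloor p/4\rfloor^2$. A shuffle is determined by the kinds and lengths of its runs, so at most $(3\ell)^p$ shuffles have $p$ runs. We conclude since
\[
\sum_p(3B_1\ell)^p\,q^{\lfloor p/4\rfloor^2}=e^{O(\log^2(\ell+1))}=O(e^{\delta\ell/2}).\qedhere
\]
\end{proof}

\subsection{Diagrams with marked gaps}\label{subsec:gaps}

Let $A_\ell$ be the sum of $\omega(G)$ over the pairs $(G,g)$ formed by a diagram and a gap of thickness~$\ell$.

\begin{lemma}\label{lem:two}
We have $A_\ell\le\Delta^2$ for all $\ell\ge0$.
\end{lemma}

\begin{proof}
Replace the vertex weight $\rho$ by some $x<\rho$. Call $(G,g)$ \emph{tight} if every component has vertices on both sides of~$g$. Any pair is obtained from a tight pair by inserting one diagram in each gap, and two in the marked gap. Hence $A_\ell=\bD(x,q)^2\,T_\ell$, where $T_\ell$ counts the tight pairs of thickness $\ell$ with weight $x\bD(x,q)$ per vertex. Clearly $T_0=1$.

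The components of a tight pair are nested around $g$, and each of them has a chord covering~$g$. Inserting a tight pair in the marked gap of another one is therefore injective when the two thicknesses are prescribed. So $T_\ell^j\le T_{j\ell}$ for all~$j$. Since $\sum_\ell A_\ell=\partial_x(x\bD)$ is finite for $x<\rho$, this forces $T_\ell\le1$. Now let $x$ increase to~$\rho$.
\end{proof}

\begin{lemma}\label{lem:three}
For all $0<\theta<1$ and $\delta>0$, there is a constant $B$ such that $\E_w\big[\sum_g\theta^{N(g)}\big]\le Be^{\delta\nr w}$ for every word~$w$.
\end{lemma}

\begin{proof}
We may assume $\theta e^{2\delta}<1$, and it suffices to obtain the bound with $2\delta$. Divide $(S,g)$ at~$g$. The type of $S$ splits as $w=w'w''$. The chords covering $g$ form a bipartite diagram, with degree sequences $u$ on the left and $u'$ on the right. Let $\Gamma(u,u')$ be the sum of $y^mq^k$ over the bipartite diagrams with these degrees.

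On the left of $g$, the pattern is described by a shuffle $\pi$ of $w'$ and~$u$. The legs on this side cross the chords covering $g$ exactly $\inv(\pi)$ times. The right side is the mirror image, and $H$ is invariant under the reversal $u\mapsto\tilde u$ of words. By Lemma~\ref{lem:markov},
\[
H(w)\,\E_w\Big[\sum_g\theta^{N(g)}\Big]=\sum_{w=w'w''}\sum_{u,u'}\theta^{\nr u}\,\Gamma(u,u')\Sh(w',u)\Sh(\tilde w'',\tilde u').
\]
In the same way, $A_\ell$ is the sum of $\Gamma(u,u')H(u)H(u')$ over $\nr u=\nr{u'}=\ell$. By Lemmas~\ref{lem:shuffle} and~\ref{lem:basic}\,(ii), the right-hand side above is at most a constant times
\[
(r(w)+1)\,e^{\delta\nr w}K(w)\sum_{\ell\ge0}(\theta e^{2\delta})^\ell A_\ell .
\]
The last sum is finite by Lemma~\ref{lem:two}.
\end{proof}

We now iterate this estimate. For $\theta=q$, the next statement follows from Lemma~\ref{lem:basic}\,(iii). The point is that it remains true for $\theta>q$.

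\begin{proposition}\label{prop:multi}
For every $0<\theta<1$ there is a constant $B$ such that, for all $j\ge0$,
\[
\sum_G\omega(G)\sum_{v_1<\dots<v_j}\ \prod_{i=1}^j\theta^{N(v_i)}\le\Delta B^j ,
\]
where the inner sum runs over vertices of~$G$.
\end{proposition}

\begin{proof}
For a gap $g$ of a half-diagram $S$, let $N^+(g)$ be $N(g)$ plus the number of legs on the left of~$g$. Put
\[
Z_j(S)=\sum_{g_1\le\dots\le g_j}\ \prod_i\theta^{N^+(g_i)} .
\]
Choose $\delta>0$ with $\theta e^\delta<1$, and let $B_1$ be the constant of Lemma~\ref{lem:three} for $\theta e^\delta$ and~$\delta$. We claim that $\E_w[Z_j]\le B_1^je^{\delta\nr w}$ for all~$w$. This is clear for $j=0$.

Restricting $S$ to $[1,g]$ does not change $N^+$ at the gaps $g'\le g$, and the restriction has $N^+(g)$ legs. Thus $Z_j(S)=\sum_g\theta^{N^+(g)}Z_{j-1}(S|[1,g])$. We sum over the pairs $(S,g)$ with a given pattern, and use Lemma~\ref{lem:markov} and the induction hypothesis on the left restriction. This gives
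\[
\E_w[Z_j]\le B_1^{j-1}\,\E_w\Big[\sum_g(\theta e^\delta)^{N^+(g)}\Big]\le B_1^je^{\delta\nr w},
\]
since $N^+\ge N$. The claim is proved.

To pass to vertices, split each $v_i$ into two consecutive vertices, carrying respectively its chords going left and its chords going right, and mark the gap between them. This gap has thickness $N(v_i)$. The operation is injective and multiplies the weight by $\rho^j$. The claim for the empty word gives the statement with $B=B_1/\rho$.
\end{proof}

\subsection{Thick ports and large degrees}

We again allow $q=0$, in which case all ports have thickness $0$ almost surely.

\begin{lemma}\label{lem:thick}
Let $q>0$. For every $\varepsilon>0$ and all large enough $L$, we have for every word~$w$
\[
\E_w\Big[\prod_{t\,:\,N(p_t)>L}q^{-N(p_t)/4}\Big]\le(1+\varepsilon)^{r(w)} .
\]
\end{lemma}

\begin{proof}
Let $B$ be the constant of Proposition~\ref{prop:multi} for $\theta=\sqrt q$. Fix $L_0$ with $Bq^{L_0/4}\le\tau/2$, and let $L>L_0$. A \emph{bad stretch} is a maximal sequence of consecutive ports of thickness larger than $L_0$ which contains a port of thickness larger than~$L$. The half-diagrams with no bad stretch contribute at most $1$ to the expectation.

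Now fix the positions of the bad stretches, say $h\ge1$ stretches with $j_1,\dots,j_h$ ports. The at most $2h$ ports adjacent to them have thickness at most~$L_0$. We select these ports and apply Lemma~\ref{lem:cut} with~$L_0$. A piece of type $u$ which is not a bad stretch contributes at most $\Delta K(u)$.

At a port of a bad stretch with $a$ legs and thickness $N$ in $S$, we have $q^{aN}q^{-N/4}\le\theta^Nq^{N/4}$. Over a stretch of type $u$ with $j$ ports, the product of the factors $q^{N/4}$ is at most $q^{(L-L_0)/4}q^{jL_0/4}$. By Lemma~\ref{lem:cut}\,(iii) and Proposition~\ref{prop:multi}, this piece contributes at most
\[
q^{(L-L_0)/4}q^{jL_0/4}\Delta B^j\le\Delta\,q^{(L-L_0)/4}\,2^{-j}\tau^j\le\Delta\,q^{(L-L_0)/4}\,2^{-j}K(u).
\]
We multiply by $K((a))/\tau\ge1$ for each selected letter and regroup all the factors $K$ by Lemma~\ref{lem:basic}\,(ii). The given positions thus contribute at most $\prod_{i=1}^h\big(\kappa'q^{(L-L_0)/4}2^{-j_i}\big)$ to the expectation, where $\kappa'$ does not depend on~$L$. Each position starts at most one stretch, so the expectation is at most $\big(1+\kappa'q^{(L-L_0)/4}\big)^{r(w)}$.
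\end{proof}

Chords ending at a port do not cross its legs, so they need a separate argument. Let $d^-(v)$ and $d^+(v)$ be the numbers of chords going left and going right from~$v$, and let $\lambda=1+\rho/2$.

\begin{lemma}\label{lem:degree}
For every word $w$ and every set $U$ of positions in $w$, we have $\E_w\big[\prod_{t\in U}\lambda^{d^-(p_t)}\big]\le2^{|U|}$, and likewise for~$d^+$. Moreover, $\sum_r\tau\,y^rK(1^r)\lambda^r\le2\Delta$.
\end{lemma}

\begin{proof}
Fix integers $j_t\ge0$ for $t\in U$. List the chords going left from $p_t$ by increasing length, and choose $j_t$ of them. Cut the list after each chosen chord. Move the first $j_t$ groups, in this order, to $j_t$ new vertices inserted just before~$p_t$. The moved chords are nested, so the crossings and the thicknesses of the ports are unchanged. The weight is multiplied by $\prod_t\rho^{j_t}$. Given the $j_t$, we recover both $S$ and the choices by merging the vertices back. Hence
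\[
\E_w\Big[\prod_{t\in U}\binom{d^-(p_t)}{j_t}\rho^{j_t}\Big]\le1 .
\]
Multiplying by $\prod_t2^{-j_t}$ and summing over the $j_t$ gives the first bound. The second is symmetric. For the last one, we apply the same operation to the last vertex of a diagram. The diagrams whose last vertex has degree $r$ have total weight $\rho\,y^rH(1^r)=\tau y^rK(1^r)$.
\end{proof}

Let $S$ have $r\ge1$ ports. Its \emph{children} are its restrictions $S_0,\dots,S_r$ to the intervals between the ports, as in division~(b). We denote their types by $w_0,\dots,w_r$ and set
\[
Y_L=\sum_{i=0}^r\big(\nr{w_i}-L\big)_+ .
\]
The following statement is all that we retain from this section.

\begin{proposition}\label{prop:tail}
There is $s_0>0$ with the following property. For every $\varepsilon>0$ there is $L$ such that, for all non-empty words $w$ and all $0\le s\le s_0$,
\[
\log\E_w\big[e^{sY_L}\big]\le\varepsilon s\,r(w),\qquad\text{and in particular}\qquad \E_w[Y_L]\le\varepsilon\,r(w).
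\]
\end{proposition}

\begin{proof}
A chord leaving the $i$th interval ends at or covers one of the adjacent ports. So
\[
\nr{w_i}\le N(p_i)+d^+(p_i)+N(p_{i+1})+d^-(p_{i+1}),
\]
where the terms involving $p_0$ or $p_{r+1}$ are omitted. Let $T$, $T^-$ and $T^+$ be the sums of those values $N(p_t)$, $d^-(p_t)$ and $d^+(p_t)$, respectively, which exceed~$L$. Then $Y_{4L}\le2T+T^-+T^+$.

Expanding over the set $U$ of ports with $d^\pm(p_t)>L$, Lemma~\ref{lem:degree} gives
\[
\E_w\big[\lambda^{T^\pm/2}\big]\le\big(1+2\lambda^{-L/2}\big)^{r(w)} .
\]
Lemma~\ref{lem:thick} bounds $\E_w[q^{-T/4}]$ if $q>0$, and $T=0$ if $q=0$. Choose $s_0$ with $e^{3s_0}\le\lambda^{1/2}$ and, if $q>0$, with $e^{6s_0}\le q^{-1/4}$. H\"older's inequality gives $\E_w[e^{s_0Y_{4L}}]\le e^{\varepsilon s_0r(w)}$ for $L$ large enough. The statement follows by Jensen's inequality.
\end{proof}

\section{Generating function of connected diagrams}\label{sec:subcritical}

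\subsection{Exploring a component}\label{subsec:branching}

Every leg of a child is a chord of $S$ which ends at or covers a port. A vertex of a child is therefore open in $S$ exactly when it is open in the child, and
\[
\sigma(S)=r+\sigma(S_0)+\dots+\sigma(S_r).
\]
By Lemma~\ref{lem:markov}, given their types, the children are independent with laws $\PP_{w_0},\dots,\PP_{w_r}$. So $\sigma$ is the total progeny of a branching process whose types are words. Its mean is finite by Lemma~\ref{lem:basic}\,(i). We now show that it has exponential moments.

\begin{proposition}\label{prop:exp}
There is $s>0$ such that $\bC(\tau e^s,q)<\infty$.
\end{proposition}

\begin{proof}
Let $\sigma_j$ count the first $j$ generations. Namely, $\sigma_0=0$ and $\sigma_{j+1}(S)=r+\sum_i\sigma_j(S_i)$, with all $\sigma_j$ equal to $0$ for the empty type. Then $\sigma_j$ increases to~$\sigma$. Below, $w$ is a non-empty word and $r=r(w)$.

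\smallskip\noindent\emph{The mean is at most linear.}
Let $L$ be given by Proposition~\ref{prop:tail} for $\varepsilon=1/4$. Let $b$ be the maximum of $\bar\sigma(u)$ over the finitely many words with $\nr u\le2L$, and let $M=2+4b$. Suppose that $\E_u[\sigma_j]\le M\nr u$ for all~$u$. Then $\E_u[\sigma_j]\le b+2M(\nr u-L)_+$ for all $u$, and so
\[
\E_w[\sigma_{j+1}]\le r+(r+1)b+2M\,\E_w[Y_L]\le\Big(1+2b+\frac M2\Big)r\le M\nr w .
\]
By induction, we obtain for all words $u$
\begin{equation}\label{eq:linear}
\bar\sigma(u)\le M\nr u\qquad\text{and}\qquad\bar\sigma(u)\le b+2M(\nr u-L)_+ .
\end{equation}

\smallskip\noindent\emph{A Lyapunov function.}
Let $L'$ be given by Proposition~\ref{prop:tail} for $\varepsilon=1/(8M)$, and define
\[
F(u)=2\bar\sigma(u)+4M(\nr u-L')_+,\qquad Z=r+\sum_{i=0}^rF(w_i).
\]
We claim that for all small enough $s>0$ and all non-empty~$w$,
\begin{equation}\label{eq:lyap}
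\E_w\big[e^{sZ}\big]\le e^{sF(w)} .
\end{equation}
By~\eqref{eq:linear}, $Z\le(1+4b)r+4MY_L+4MY_{L'}$. For $8Ms\le s_0$, the Cauchy--Schwarz inequality and Proposition~\ref{prop:tail} give
\[
\log\E_w\big[e^{sZ}\big]\le s\,r\Big(1+4b+M+\frac12\Big)\le2Msr .
\]
This proves~\eqref{eq:lyap} when $\nr w\ge2L'$, since then $F(w)\ge2M\nr w$. For each of the finitely many other words, $Z$ has an exponential moment and
\[
\E_w[Z]=r+2\big(\bar\sigma(w)-r\big)+4M\,\E_w[Y_{L'}]\le2\bar\sigma(w)-\frac r2<F(w).
\]
So~\eqref{eq:lyap} also holds for these words when $s$ is small.

\smallskip\noindent\emph{Conclusion.}
By~\eqref{eq:lyap} and the conditional independence of the children, induction on $j$ gives $\E_w[e^{s\sigma_j}]\le e^{sF(w)}$. Hence $\E_w[e^{s\sigma}]\le e^{6Ms\nr w}$. We take $s$ so small that $e^{6Ms}\le\lambda$. The sum in~\eqref{eq:CK} then converges by the last bound of Lemma~\ref{lem:degree}.
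\end{proof}

\subsection{Singularity analysis}

We now let $q$ vary, and we write $\varphi=1+\bC$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q>0$. The series $\bC$ converges at $(\tau e^s,q)$ by Proposition~\ref{prop:exp}. For $q<q'<1$, it also converges at $(x',q')$ for some $x'>0$, by Lemma~\ref{lem:crit}. By H\"older's inequality, it converges at $\big((\tau e^s)^{1-t}x'^{\,t},\,q^{1-t}q'^{\,t}\big)$ for $0<t<1$. For small $t$, this point has $x>\tau(q)$ and $z>q$.

For $q=0$, it suffices to show that the radius of convergence of $\bC(\cdot,z)$ tends to that of $\bC(\cdot,0)$ as $z\to0$. Let $G$ be a connected diagram on $[n]$ in which $j$ chords are crossed. These chords form a diagram with $k(G)\ge j/2$ crossings. If $j\ge1$, deleting them leaves at most $2j$ components, since each component contains an endpoint of a deleted chord. We can reconnect the components by adding $i\le2j$ chords of the form $\{v,v+1\}$. The result is connected and crossing-free, and $G$ is recovered from it, the added chords and the deleted chords. Put $\varepsilon^4=yz^{1/4}/(1-\sqrt z)$, with $z$ so small that $\varepsilon<1$. Lemma~\ref{lem:crude} with $t=\sqrt z$ gives
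\[
\frac{[x^n]\,\bC(x,z)}{[x^n]\,\bC(x,0)}\le\sum_{j\ge0}\sum_{i\le2j}\binom niy^{-i}\binom{2n+2j-1}{2j}\varepsilon^{4j}\le\Big(1+\frac\varepsilon y\Big)^n(1-\varepsilon)^{-2n}.
\]
This completes the proof of the first assertion.

By~\eqref{eq:comp}, the series $U=x\bD(x,q)$ satisfies $U=x\,\varphi(U,q)$, and we now know that $\varphi$ is analytic at $(\tau,q)$. We must have $\rho\,\partial_x\varphi(\tau,q)=1$. Otherwise, the Implicit Function Theorem would extend $U$ analytically at $\rho$, against Pringsheim's Theorem. Thus $\tau(q)$ is the unique positive root of $x\,\partial_x\varphi=\varphi$, and this root is simple. It follows that $\tau(q)$ and $\rho(q)=\tau/\varphi(\tau,q)$ are analytic in~$q$.

The series $\varphi=1+x+yx^2+\cdots$ is aperiodic, and its characteristic equation has a root inside its disk of convergence. The Singular Inversion Theorem~\cite[Theorems~VI.6 and~VII.2]{FS09} then gives the unique square-root singularity and the announced estimate, with
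\[
\Lambda(q)=\frac{\varphi(\tau,q)}{\sqrt{2\pi V(q)}},\qquad V(q)=\frac{\tau^2\,\partial_x^2\varphi(\tau,q)}{\varphi(\tau,q)} .\qedhere
\]
\end{proof}

\section{Asymptotic analysis and random diagrams}\label{sec:asymptotic}

\subsection{Diagrams with $k$ crossings}

For $q\in[0,1)$, let $Q$ be a random diagram, empty or connected, with law $\tau^{n(Q)}y^{m(Q)}q^{k(Q)}/\varphi(\tau,q)$. Let $X=n(Q)$ and $Y=k(Q)$. Differentiating the relations $\tau\,\partial_x\varphi=\varphi$ and $\rho=\tau/\varphi$ with respect to $q$, we find
\[
\E X=1,\qquad\Var X=V(q),\qquad\E Y=\alpha(q),\qquad\Var Y-\frac{\Cov(X,Y)^2}{\Var X}=q\,\alpha'(q).
\]
For $q>0$, the vector $(X,Y)$ takes the values $(0,0)$, $(1,0)$, $(4,0)$ and $(4,1)$, so $\alpha'(q)>0$. Also $\alpha(0)=0$ and $\alpha'(0)=\partial_z\varphi/\varphi>0$.

Concatenation shows that $\sum_kd_{n,k}q^k$ is supermultiplicative in $n$. Hence $\liminf_{q\to1}1/\rho(q)\ge(1+y)^{(n-1)/2}$ for every~$n$. So $\log\rho$ is unbounded near $1$, and so is~$\alpha$. This proves that $\alpha$ is an increasing bijection from $[0,1)$ to $[0,\infty)$.

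\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\alpha(q)=k/n$, and let $\Sigma$ be the sum of $n+1$ independent copies of $(X,Y)$. Lagrange inversion gives
\[
d_{n,k}=\frac{[x^nz^k]\,\varphi(x,z)^{n+1}}{n+1}=\frac{\varphi(\tau,q)}{n+1}\,\rho(q)^{-n}q^{-k}\;\PP\big(\Sigma=(n,k)\big).
\]
It remains to show that
\begin{equation}\label{eq:llt}
\PP\big(\Sigma=(n,k)\big)\sim\frac1{\sqrt{2\pi nV(q)}}\;\frac{k^ke^{-k}}{k!}\sqrt{\frac{\alpha(q)}{q\,\alpha'(q)}} .
\end{equation}
Here $q$ stays in a compact subset of $[0,1)$, on which $\alpha(q)$ and $q\alpha'(q)$ have order~$q$. By Theorem~\ref{thm:main}, $X$ and $Y$ have uniformly bounded exponential moments. Moreover, $\E[X^iY^j]=O(q)$ for fixed $i\ge0$ and $j\ge1$, and $\E[Y(Y-1)]=O(q^2)$.

Let $\chi(s,t)=\E[e^{isX+itY}]$. The values $(0,0)$, $(1,0)$ and $(4,0)$ have probabilities bounded below, and $(4,1)$ has probability of order~$q$. So for some $c>0$,
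\begin{equation}\label{eq:chi}
|\chi(s,t)|\le e^{-c(s^2+qt^2)}\qquad\text{for }|s|,|t|\le\pi .
\end{equation}
We evaluate
\[
\PP\big(\Sigma=(n,k)\big)=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\chi(s,t)^{n+1}e^{-ins-ikt}\,ds\,dt .
\]
By passing to subsequences, we may assume that $q$ converges, and that either $k$ is constant or $k\to\infty$.

If $k$ is constant, then $q=O(1/n)$, and we replace $s$ by $s/\sqrt n$. The integrand converges to $\exp\big(-V(0)s^2/2+k(e^{it}-1)-ikt\big)$ and is dominated thanks to~\eqref{eq:chi}. This gives~\eqref{eq:llt}, as $\alpha(q)/(q\alpha'(q))\to1$.

If $k\to\infty$, we replace $(s,t)$ by $(s/\sqrt n,\,t/\sqrt k)$. The third moments contribute $O(n^{-1/2}+k^{-1/2})$. The integrand is therefore asymptotic to the characteristic function of a centered Gaussian vector with the covariance matrix of $(X,Y/\sqrt{\alpha(q)})$. This matrix is bounded, and its determinant $V(q)\,q\alpha'(q)/\alpha(q)$ is bounded below. Since $nq$ has order $k$, the bound~\eqref{eq:chi} again provides domination. The probability is thus asymptotic to $\big(4\pi^2nk\,V(q)\,q\alpha'(q)/\alpha(q)\big)^{-1/2}$, which is~\eqref{eq:llt} by Stirling's formula.
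\end{proof}

\begin{example}
Let $y=1$ and $E(x)=(\bD(x,0)-1-x)/x$. The core decomposition of~\cite{PR14} gives $[z]\,\bD=xE^3E'=16x^4+320x^5+\cdots$. Since $\rho(0)=3/2-\sqrt2$ and $E(\rho(0))=\sqrt2-1$, we obtain $\alpha'(0)=E(\rho(0))^3/\rho(0)=2\sqrt2-2$. With the value of $\Lambda(0)$ from~\cite{FN99}, we get for fixed~$k$
\[
d_{n,k}\sim\frac{\sqrt{99\sqrt2-140}}{4\sqrt\pi}\;\frac{(2\sqrt2-2)^k}{k!}\;n^{k-3/2}\,(6+4\sqrt2)^n .
\]
The constant differs from the one printed in the arXiv version of~\cite{PR14}, where the polynomial subtracted from $\bD(x,0)$ is dropped before evaluating at the singularity.
\end{example}

\subsection{Limit shape}

We use the classical coding of non-crossing partitions by paths. For a diagram on $[n]$ and $1\le i\le n+1$, let $Q_i$ be the component whose first vertex is $i$, or the empty diagram if there is none. Put $W_j=\sum_{i\le j}(n(Q_i)-1)$. For $j\le n$, this is the number of \emph{pending} vertices, that is, vertices after $j$ whose component starts at or before~$j$. The pending vertices form a stack, with the leftmost one on top. The coding is a bijection onto the sequences such that $W_j\ge0$ for $j\le n$ and $W_{n+1}=-1$.

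\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $\alpha(q)=k_n/n$. By the Cycle Lemma, the code of $G_n$ is obtained by taking $n+1$ independent copies of $Q$, conditioning on $\Sigma=(n,k_n)$, and rotating the sequence at the first minimum of its path. By~\eqref{eq:llt}, the conditioning event has probability at least $c/n$.

Let $X_1,\dots,X_{n+1}$ be the sizes of the copies. Before conditioning, the exponential moment shows that $\max X_i\le B\log n$ with probability $1-O(n^{-2})$, for some constant~$B$. A fourth moment bound shows that $\frac1n\sum(X_i-1)^2$ is within any fixed distance of $V(q)$ with probability $1-O(n^{-2})$. Both properties thus hold with high probability after conditioning. This proves the first assertion.

The variables $(X_i-1)/\sqrt{nV(q)}$ are exchangeable. In probability, their sum and their largest absolute value tend to $0$, and the sum of their squares tends to~$1$. Under these conditions, the partial sums converge to the Brownian bridge~\cite[Theorem~24.2]{Bil68}. Rotating the bridge at its minimum gives the excursion~\cite{Ver79}. By Skorokhod's representation, we may assume that almost surely $W_{\lfloor nt\rfloor}/\sqrt{nV(q)}\to\mathbf e(t)$ uniformly, and that the largest component has size $M_n=o(\sqrt n)$.

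If $a<b$ lie in the same component, then $W_b=\min_{[a,b]}W$ and $W_a\le W_b+M_n$. Hence every limit of chords of $G_n$ belongs to the Brownian triangulation.

Conversely, let $s<t$ be such that $\mathbf e(s)=\mathbf e(t)$ and $\mathbf e>\mathbf e(s)$ on $(s,t)$. For small $\varepsilon>0$, choose $h$ strictly between $\mathbf e(s)$ and $\min_{[s+\varepsilon,t-\varepsilon]}\mathbf e$. At time $g=\lfloor n(s+t)/2\rfloor$, consider the pending vertex at height $\lfloor h\sqrt{nV(q)}\rfloor$ in the stack, and its component. The path $W$ is within $M_n$ of this height at each vertex of the component, and it is never lower by more than $M_n$ between these vertices. For large $n$, the vertices of the component therefore lie in $n(s,s+\varepsilon)\cup n(t-\varepsilon,t)$. The component has vertices on both sides of the gap $g$, so one of its chords covers~$g$. Thus $[e^{2\pi is},e^{2\pi it}]$ is a limit of chords of~$G_n$.

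The local minima of $\mathbf e$ are almost surely distinct, so these segments and the circle form a dense subset of the Brownian triangulation. The Hausdorff convergence follows.
\end{proof}

\section{Limits of the method}\label{sec:limits}

Our results leave three questions open.
\begin{enumerate}[(i)]
\item \emph{Explicit constants.} The functions $\rho$ and $\Lambda$ are defined through the series $\bC$, and we have no closed form for them when $q>0$. The constant $c$ in the proof of Proposition~\ref{prop:mult} comes from Fekete's lemma, so we have no explicit rates either.
\item \emph{Superlinear numbers of crossings.} Our estimates are not uniform as $q\to1$. They give no asymptotic formula when $k/n\to\infty$, and they do not say how many crossings are needed to destroy the Brownian triangulation.
\item \emph{Partitions and hyperchord diagrams.} These families were also treated in~\cite{PR14} for fixed~$k$. A block may contain several ports, so the type of a half-diagram is no longer a word. Extending Theorem~\ref{thm:main} to them would require a version of Proposition~\ref{prop:mult} for words with linked letters.
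\end{enumerate}

\end{document}
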